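\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\lettersection}[1]{\par\bigskip\noindent{\it #1}\par\smallskip\noindent}
\newcommand{\sla}[1]{#1\hspace{-.5em}/\hspace{.05em}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cQ}{{\cal Q}}
\begin{document}
\rightline{Claude. Autonomous unpublished manuscript}
\begin{center}
{\large\bf Parameter-free bounds on diquark electromagnetic form factors\\
in the Nambu--Jona-Lasinio model}
\end{center}

\begin{abstract}
\noindent
The elastic form factors of scalar and axial vector diquarks are studied in the
Nambu--Jona-Lasinio model with an arbitrary non-negative proper-time regulator.
For all couplings and cutoffs we prove that the magnetic and quadrupole moments
of the axial diquark obey $2<\mu<2.1$ and $-1<\cQ<-2/3$. They are tied to its
mass $m$ and coupling $g$ by the sum rule
$\mu+3\cQ=\partial\ln m^2/\partial\ln g$. Its charge form factor has exactly one
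spacelike zero, which lies between $9m^2/2$ and $9m^2$. At equal masses it is
below the scalar form factor for all $Q^2>0$. With the usual proper-time cutoff
$\Lambda$, the squared charge radius of the neutron in the additive
diquark--quark model is proved negative whenever the scalar diquark is the
lighter one and $\Lambda$ is at least the quark mass.
\end{abstract}

\lettersection{1.\ Introduction}
Much of the relativistic phenomenology of baryons rests on scalar ($0^+$) and
axial vector ($1^+$) quark--quark correlations \cite{review}. Diquarks cannot be
isolated, so their couplings to the photon have to be calculated, and one needs
to know which results depend on the parameters chosen. Weiss, Buck, Alkofer and
Reinhardt \cite{weiss} computed these couplings in a Nambu--Jona-Lasinio (NJL)
model with a proper-time regularized action, leaving out the quadrupole form
factor. For the couplings they tabulated, the axial diquark was larger than the
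scalar one. In an additive model this gave the neutron a negative squared charge
radius, and they asserted that the sign does not depend on the diquark masses.

Later work has treated the scalar diquark with a momentum-dependent interaction
\cite{maris}. With contact interactions and an infrared cutoff, all three form
factors of the axial diquark and of the $\rho$ meson have been computed
\cite{roberts,cloet,carrillo} and used in the Faddeev description of the nucleon
\cite{cloet}; see \cite{overview} for the present status. In \cite{roberts} the
moments come out near the values $\mu=2$, $\cQ=-1$ of a structureless vector
particle. The charge form factor changes sign near $Q^2=6m^2$, as the asymptotic
ratios of Brodsky and Hiller \cite{bh} would suggest. These are numerical
findings for particular parameters. The cutoff of a contact interaction cannot
be removed, and we know of no bounds that hold when it is varied.

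In this letter we derive such bounds. We write the form factors as integrals
with positive weights, for any non-negative proper-time regulator. This yields
the sum rule (\ref{sumrule}), the bounds (\ref{moments}) on the moments, the
uniqueness and location (\ref{zero}) of the zero, and the ordering (\ref{order})
of the form factors. For the regulator of \cite{weiss} we prove the assertion
about the neutron under a condition on the cutoff, eq.~(\ref{neutron}), and show
that some condition is needed. We also correct the magnetic form factor of
\cite{weiss}: binding raises the diquark magnetic moment instead of lowering it.

\lettersection{2.\ The model}
We use the bosonized NJL model of \cite{reinhardt,weiss} in the isospin limit,
with constituent quark mass $M$. The diquark fields couple to
$\bar q\,i\gamma_5q^c$ and $\bar q\gamma^\mu q^c$. On the doublet $(q,q^c)$ the
Euclidean Dirac operator is
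\begin{equation}
D=M+\gamma_\mu(\partial_\mu-i{\cal V}_\mu)+i\gamma_5\phi .
\end{equation}
The Hermitian matrix ${\cal V}_\mu$ has the photon on its diagonal and the axial
diquark off the diagonal. The Hermitian matrix $\phi$ contains the scalar
diquark. The elastic form factors come from the real part of the quark loop,
\begin{equation}
{\rm Re}\,{\cal S}_{\rm loop}\;\propto\;\int_0^\infty\frac{ds}{s}\,\rho(s)\,
{\rm Tr}\,e^{-sD^\dagger D},\qquad \rho(s)\ge0 . \label{action}
\end{equation}
This is gauge invariant for every $\rho$. It includes Schwinger's cutoff
$\rho=\theta(s-\Lambda^{-2})$ \cite{schwinger} used in \cite{weiss}, the same
with an infrared cutoff \cite{efr}, and the Pauli--Villars choice
$\rho=(1-e^{-s\Lambda^2})^2$. For a diquark of mass $m>0$ we assume only that
$\int ds\,s^{-1}\rho\,e^{-s(M^2-m^2/4-\epsilon)}$ is finite and non-zero for some
$\epsilon>0$. With an infrared cutoff this allows $m>2M$.

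Let
\begin{equation}
L(Y)=\int_0^\infty\frac{ds}{s}\rho\,e^{-sY},\qquad
K(Y)=\int_0^\infty ds\,\rho\,e^{-sY}.
\end{equation}
Since $D-M$ is anti-Hermitian, $D^\dagger D-M^2$ does not depend on $M$. Each
three-point vertex of (\ref{action}) therefore has the form
\begin{equation}
\int_0^\infty\frac{ds}{s}\,\rho(s)\,e^{-sM^2}\,\Xi(s), \label{kernel}
\end{equation}
with a {\em kernel} $\Xi$ independent of $M$ and $\rho$. For $\rho=1$ the
$M^2$-derivative of (\ref{kernel}) converges and equals that of the ordinary
Feynman diagram. By uniqueness of the Laplace transform this fixes $\Xi$.

We thus have the following rule. Write the dimensionally regularized diagram in
terms of $-\ln Y$ and $1/Y$, where $Y$ is the Feynman denominator, with
coefficients free of $M$. Drop $M$-independent terms, and replace $-\ln Y$ by
$L(Y)$ and $1/Y$ by $K(Y)$.

With $u=x(1-x)$, the two-point functions \cite{weiss} involve
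\begin{equation}
A(p^2)=\int_0^1dx\,L(M^2-up^2),\qquad \Pi(p^2)=\int_0^1dx\,4u\,L(M^2-up^2).
\end{equation}
For couplings $g_S$ and $g_A$ the scalar and axial masses solve
\begin{equation}
m_S^2A(m_S^2)+2\int\frac{ds}{s^2}\rho\,e^{-sM^2}=\frac{24\pi^2}{g_S},\qquad
\tfrac12m_A^2\Pi(m_A^2)=\frac{24\pi^2}{g_A}. \label{mass}
\end{equation}
The normalization constants are $Z_S=d(p^2A)/dp^2$ and $Z_A=d(p^2\Pi)/dp^2$ on
shell. In \cite{weiss} one has $g_S=g_A$, and then $m_S<m_A$ because
$\Pi\le A$. We treat the two masses as independent, and write $m$ when only one
is involved.

\lettersection{3.\ Diquark electromagnetic form factors}
The two quarks contribute in proportion to their charges, so one triangle
diagram with unit charge suffices. For spin one it is the familiar fermion loop
with three vector vertices \cite{triangle}. We give a short evaluation suited to
the rule above.

Let $p$ and $p'=p+q$ be on shell, $P=p+p'$ and $Q^2=-q^2$. The photon
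polarization $\zeta$ obeys $\zeta\cdot q=0$. Put $k_0=k$, $k_1=k+p$, $k_2=k+p'$
and $D_i=k_i^2-M^2$. The current $j^\mu$ is given by
\begin{equation}
Z\,\zeta\cdot j=2\int\frac{d^4k}{i\pi^2}\frac{\tau}{D_0D_1D_2},\qquad
\tau=\tfrac14{\rm tr}\,[\Gamma'(\sla{k}_2+M)\sla{\zeta}(\sla{k}_1+M)
\Gamma(\sla{k}+M)] .
\end{equation}
We substitute $k=\ell-\beta p-\beta'p'$ with $\beta=xy$, $\beta'=x(1-y)$. Then
\begin{equation}
Y=M^2-um^2+\tfrac14x^2VQ^2,\qquad V=4y(1-y).
\end{equation}
Write $\av{\cdots}=\int_0^1dx\int_0^1dy\cdots$, with $L$ and $K$ taken at $Y$.
Under $\int d^4k/(i\pi^2D_0D_1D_2)$, an $\ell$-independent numerator $g$ gives
$-\av{xgK}$. If $e^2=-1$, the numerator $(e\cdot\ell)^2g$ gives
$-\frac12\av{xgL}$. We also abbreviate
\begin{equation}
T[g]=m^2\av{x^2gK}.
\end{equation}

For the scalar diquark $\Gamma=\Gamma'=i\gamma_5$ and $j^\mu=G_SP^\mu$. The
trace is
\begin{equation}
2\tau_S=D_1\,\zeta\cdot p'+D_2\,\zeta\cdot p+(D_0-m^2)\,\zeta\cdot(2k+P)
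-Q^2\zeta\cdot k .
\end{equation}
The $D_0$ term integrates to zero, and
\begin{equation}
Z_SG_S=N\equiv A(m^2)+\av{(um^2-\tfrac12x^2Q^2)K}. \label{N}
\end{equation}

For the axial diquark $\Gamma=\sla{\varepsilon}$ and
$\Gamma'=\sla{\varepsilon}'$, with $\varepsilon\cdot p=\varepsilon'\cdot p'=0$.
The standard decomposition \cite{acg} is
\begin{equation}
j^\mu=-F_1\,\varepsilon'\!\cdot\varepsilon\,P^\mu
-G_M(\varepsilon^\mu\,\varepsilon'\!\cdot q-\varepsilon'^\mu\,\varepsilon\cdot q)
+F_3\frac{(\varepsilon\cdot q)(\varepsilon'\!\cdot q)}{2m^2}P^\mu .
\end{equation}
With $\eta=Q^2/4m^2$, the quadrupole and charge form factors are
\begin{equation}
G_Q=F_1-G_M+(1+\eta)F_3,\qquad G_C=F_1+\tfrac23\eta\,G_Q . \label{sachs}
\end{equation}
The moments are $\mu=G_M(0)$ and $\cQ=G_Q(0)$, in units of the diquark charge
divided by $2m$ and by $m^2$.

Let $e$ be a unit vector orthogonal to $p$ and $p'$. We use
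$\sla{e}(\sla{k}_i+M)\sla{e}=\sla{k}_i-M+2(e\cdot\ell)\sla{e}$. The choice
$\varepsilon=\varepsilon'=e$, $\zeta=P$ isolates $F_1$, and gives
\[
\tau=\tau_S+2(e\cdot\ell)^2\,\zeta\cdot(2k+P).
\]
The choice $\varepsilon=\zeta=e$, with $\varepsilon'$ in the plane of $p$ and
$p'$, isolates $G_M$, and gives
\[
2\tau=(2D_1+Q^2)\,\varepsilon'\!\cdot k+(D_0+D_2-m^2)\,\varepsilon'\!\cdot q
+8(e\cdot\ell)^2\varepsilon'\!\cdot k .
\]
Here the $D_1$ term integrates to zero, and elsewhere
$\varepsilon'\!\cdot k\to\frac12x\,\varepsilon'\!\cdot q$. Finally, $F_3$ comes
from the six terms of $\tau$ at $\ell=0$ in which each polarization is
contracted with a momentum. Their sum is
$-2(1-x)\beta\beta'(\varepsilon\cdot q)(\varepsilon'\!\cdot q)(\zeta\cdot P)$.
Altogether, with $N$ taken at the axial mass,
\begin{align}
Z_AF_1&=N-2\av{uL},\qquad Z_AF_3=2T[uV], \label{F13}\\
Z_AG_M&=A(m^2)+A(q^2)+\av{(xm^2-\tfrac12x^2Q^2)K}-2\av{x^2L}. \label{GM}
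\end{align}

The expressions for $G_S$ and $F_1$ agree with \cite{weiss}, but (\ref{GM}) does
not. In the notation of that paper, $A_0(q^2)+\frac14q^2C_2(q^2)$ has to be
added to $F^{\rm m}_{1^+}$. The limit $\Lambda\to\infty$ provides a check. The
divergent part of (\ref{action}) is a Yang--Mills term for ${\cal V}_\mu$, which
requires $\mu\to2$. Eq.~(\ref{GM}) has this limit, whereas the formula printed in
\cite{weiss} tends to $-1$.

We now remove the negative terms from these integrals. Put $z=sm^2$, $w=sQ^2$,
$\xi=x^2w$, and introduce the basic heat-kernel form factor \cite{bv}
\begin{equation}
f(\xi)=\int_0^1dy\,e^{-V\xi/4},\qquad h=-f' .
\end{equation}
The kernels of $A(q^2)$ and $\Pi(q^2)$ are $f(w)$ and $4h(w)$. The kernel of
$\av{gL}$ is $\av{g\,e^{uz-V\xi/4}}$, and $K$ supplies an extra factor $s$.
Integration of $\partial_y[(1-2y)e^{-V\xi/4}]$ gives
\begin{equation}
\xi(f-4h)=2(1-f). \label{ode}
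\end{equation}
At fixed $w$ it follows that
\begin{equation}
\partial_x(xf)=f-2\xi h=1-\tfrac12\xi f,\qquad
x^2f=\partial_x[x^3(f-4h)]=\frac2w\,\partial_x[x(1-f)] . \label{ibp}
\end{equation}
The kernels of $N$, $\av{x^2L}$ and $\eta Z_AF_3$ are the $x$-integrals of
$e^{uz}$ times $\partial_x(xf)+uzf$, $\;x^2f$ and $u[f-\partial_x(xf)]$,
respectively. One integration by parts in each gives
\begin{align}
N&=A(q^2)+T[1], \label{Npos}\\
\av{x^2L}&=A(q^2)-\Pi(q^2)-T[x(1-2x)(1-V)],\nonumber\\
\eta Z_AF_3&=\av{(2u-x^2)L}+T[(1-x)(1-2x)].\nonumber
\end{align}
Adding (\ref{N}) and (\ref{Npos}) shows that $Z_AG_M=2N-2\av{x^2L}$. Substitution
in (\ref{sachs}) now leads to
\begin{align}
Z_AG_M&=2\Pi(q^2)+2T[1+x(1-2x)(1-V)],\\
Z_AG_Q&=-\Pi(q^2)-T[4u(1-V)+xV],\\
Z_AG_C&=I-\frac{Q^2}{6m^2}J, \label{GC}
\end{align}
where $I=Z_A(F_1+\eta F_3)$ and $J=Z_A(\frac32F_3-G_Q)$ are
\begin{equation}
I=\Pi(q^2)+T[2(1-x)+x(2x-1)V],\qquad J=\Pi(q^2)+T[4u+x^2V]. \label{IJ}
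\end{equation}
In these final expressions every argument of $T$ is non-negative for
$0\le x,V\le1$. Thus $G_S$, $G_M$, $-G_Q$, $I$ and $J$ are Laplace transforms in
$Q^2$ of positive measures. In particular they are positive and decreasing for
all $Q^2\ge0$.

\lettersection{4.\ Bounding the axial diquark form factors}
We begin with the static moments, which we expand in $\lambda=m^2/M^2$. Define
\[
\nu_n=\int\frac{ds}{s}\rho\,e^{-sM^2}(sM^2)^n,\qquad
B_n=\int_0^1u^ndx=\frac{n!^2}{(2n+1)!}.
\]
A term $z^n$ in a kernel becomes $\nu_n\lambda^n$. One has
$B_{n+1}=B_n(n+1)/(4n+6)$ and $\int x^2u^ndx=B_n(n+2)/(4n+6)$. Hence
\begin{equation}
Z_S=\sum_n\frac{(n+1)B_n}{n!}\nu_n\lambda^n,\qquad
Z_A=\sum_n\omega_n\nu_n\lambda^n,\qquad
\omega_n=\frac{2(n+1)^2B_n}{n!\,(2n+3)} . \label{Z}
\end{equation}
The same expansion of (\ref{N}) and (\ref{F13}) confirms $G_S(0)=F_1(0)=1$.

Let a bar denote the average over $n$ with the positive weights
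$\omega_n\nu_n\lambda^n/Z_A$, and put $t=1/(n+1)$. Expanding $\Pi(m^2)$,
$2N-2\av{x^2L}$ and $2T[uV]$ at $Q^2=0$, we obtain
\begin{equation}
\frac{\Pi(m^2)}{Z_A}=\overline{t},\quad
\mu=2+\tfrac12\overline{t(1-t)},\quad
F_3(0)=\tfrac13\overline{(1-t^2)},\quad
\cQ=-\tfrac23-\tfrac16\overline{t(3-t)} . \label{tbar}
\end{equation}
Thus $\mu+3\cQ=-\overline{t}$. Differentiating (\ref{mass}) at fixed $M$ and
$\rho$ turns this into the sum rule
\begin{equation}
\mu+3\cQ=-\frac{\Pi(m_A^2)}{Z_A}=\frac{\partial\ln m_A^2}{\partial\ln g_A}.
\label{sumrule}
\end{equation}
Furthermore, for every regulator and every mass,
\begin{equation}
2<\mu<\frac{21}{10},\qquad -1<\cQ<-\frac23 . \label{moments}
\end{equation}
Three of these inequalities follow from (\ref{tbar}) and $0<t\le1$. For the
fourth, the kernel of $5(\frac{21}{10}-\mu)Z_A$ is
\[
\sum_n\frac{(n^2-3n+1)B_n}{n!\,(2n+3)}z^n\;\ge\;
R(z)=\frac13-\frac z{30}-\frac{z^2}{420}+\frac{z^3}{7560}+\frac{z^4}{33264}.
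\]
For $z\le6$ the first three terms add up to at least $1/21$. For $z\ge6$ we have
$R''>0.01$, while $R(6)>0.11$ and $R'(6)>-0.03$. Hence $R>0.11-0.045>0$ there as
well.

Little room is left in (\ref{moments}). The point $(\mu,\cQ)=(2,-1)$ is
approached as $m\to0$, as expected for a small bound state \cite{bh}. The point
$(2,-\frac23)$ is approached as $m\to2M$ with Schwinger's cutoff, since $Z_A$
then diverges and the weights move to large $n$. For $\rho$ concentrated at
$z=8$ the series (\ref{tbar}) sums to $\mu\simeq2.095$.

In units of the summed quark moments, the diquark moment is $\mu M/m$. It exceeds
$1$ for every $m<2M$, contrary to the conclusion of \cite{weiss}; see table~1.
The masses in that table give $\partial\ln m_A^2/\partial\ln g_A\simeq-0.30$ at
$m_A=764$~MeV, so $\cQ$ lies between about $-0.80$ and $-0.77$. The value
$\mu=2.13$ of \cite{roberts}, where the cutoffs are imposed on the momentum
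integrals, cannot arise from any action (\ref{action}).

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$g_A/g_1$ & $m_A/{\rm MeV}$ & $\mu M/m_A$ in \cite{weiss} &
allowed by (\ref{moments})\\
\hline
1.75 & 795 & 0.97 & 1.00 -- 1.06\\
2    & 787 & 0.95 & 1.01 -- 1.07\\
2.5  & 764 & 0.91 & 1.04 -- 1.10\\
3    & 741 & 0.88 & 1.07 -- 1.14\\
\hline
\end{tabular}
\caption{\it The axial diquark magnetic moment for $M=400$~MeV. The first three
columns are quoted from \cite{weiss}, where $g_1$ is the meson coupling.}
\end{table}

We turn to the charge form factor. It has exactly one zero $Q_0^2$ on $Q^2>0$.
This zero is simple, and
\begin{equation}
\tfrac92\,m^2<Q_0^2<9\,m^2 . \label{zero}
\end{equation}
By (\ref{GC}), it suffices to show that $\frac34J<I<\frac32J$ for all $Q^2>0$,
and that $dG_C/dQ^2<0$ for $Q^2\le9m^2$.

Consider first $4I>3J$. From (\ref{IJ}),
\[
4I-3J=\Pi(q^2)+T[(1-V)\varphi_0+V\varphi_1],
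\]
with $\varphi_0=4(1-x)(2-3x)$ and $\varphi_1=8-24x+17x^2$. Both are positive on
$[0,\frac12]$. At fixed $s$ and $y$ the weight $W(x)=e^{uz-x^2Vw/4}$ decreases on
$[\frac12,1]$, and there $W(1-x)\ge W(x)$. Therefore
\[
\int_0^1x^2\varphi_iW\,dx\ge\int_{1/2}^1\psi_iW\,dx,\qquad
\psi_i=x^2\varphi_i(x)+(1-x)^2\varphi_i(1-x).
\]
Explicitly, $\psi_0=4u(6u-1)$ and $\psi_1=1-12u+34u^2$. Their integrals from
$\frac12$ to $\frac12(1+v)$ are
\[
\frac{v}{60}(15-20v^2+9v^4),\qquad \frac{v}{240}(15-50v^2+51v^4).
\]
Both are positive for $v>0$, since the quadratics in $v^2$ have negative
discriminant. As $W$ is positive and decreasing, integration by parts gives
$\int\psi_iW\,dx>0$.

Next consider $3J>2I$. We have
\begin{equation}
3J-2I=\Pi(q^2)+T[4\varphi+x(2-x)V],\qquad\varphi=(1-x)(3x-1), \label{3J}
\end{equation}
so it is enough that $T[\varphi]\ge0$. The last identity in (\ref{ibp}) gives
\[
\int_0^1x^2\varphi\,e^{uz}f\,dx=\frac2w\int_0^1\Theta\;\partial_x(1-f)\,dx,\qquad
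\Theta(x)=x\varphi\,e^{uz}+\int_x^1\varphi\,e^{uz}dx' .
\]
Here $\partial_x(1-f)\ge0$, and clearly $\Theta\ge0$ for $x\ge\frac13$. For
$x<\frac13$ we drop the positive contribution of $[1-x,1]$. On $[x,1-x]$ the
exponential equals its value at the ends plus a positive superposition of
indicator functions of intervals centered at $\frac12$. On every such interval
$\varphi$ has a non-negative integral, because
$\int_x^{1-x}\varphi\,dx'=u(1-2x)$. Hence
$\Theta\ge e^{uz}[x\varphi+u(1-2x)]=xu\,e^{uz}\ge0$.

It remains to check the slope. Primes on $I$ and $J$ denote $d/dQ^2$. Since
$I'<0$, we have for $Q^2\le9m^2$
\begin{equation}
-18m^2Z_A\frac{dG_C}{dQ^2}\ge3J+Q^2(3J-2I)' . \label{slope}
\end{equation}
Put $\delta(\xi)=\xi-f/h$. Differentiating (\ref{ode}) gives
$\xi h'=-\frac14(6+\delta)h$. By (\ref{IJ}) and (\ref{3J}), the right side of
(\ref{slope}) then has the kernel
\begin{gather*}
[6-\delta(w)]\,h(w)+4z\int_0^1x^2e^{uz}h(\xi)\,{\cal B}\,dx,\\
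{\cal B}=(1-x)\xi-3u\delta+3x^2-\tfrac14x(2-x)(6+\delta).
\end{gather*}
We need the two inequalities $\delta\le4$ and $\xi\ge2\delta+6$. With $b=\xi/4$
one has $f=e^{-b}\sum_nb^n/[n!(2n+1)]$, from which
\begin{align*}
e^bh\,(\xi-2\delta-6)&=\sum_n\frac{(2n-3)\,b^n}{n!\,(2n-1)(2n+3)}
\ge1-\frac b5+\frac{b^2}{42}>0,\\
e^bh\,(4-\delta)&=\sum_n\frac{(2n-5)\,b^n}{n!\,(4n^2-1)(2n+3)}
=\frac53-\frac b5-\frac{b^2}{210}+\cdots .
\end{align*}
The omitted terms are positive. For $b\le7$ the three terms shown add up to at
least $1/30$. At $b=7$ the terms $n=3,\dots,6$ add up to more than $1.69$. This
exceeds $b/5+b^2/210=49/30$, and these terms grow faster with $b$. Both
inequalities are thus established.

For $\delta\le-3$, using $\xi\ge0$, we get ${\cal B}\ge\frac14x(30-21x)\ge0$. For
$-3\le\delta\le4$ we replace $\xi$ by $2\delta+6$. The resulting lower bound is
linear in $\delta$. Its values at the two ends are $\frac14x(30-21x)\ge0$ and
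$14-31x+\frac{35}2x^2>0$. The kernel is therefore positive, which completes the
proof of (\ref{zero}). The zero found numerically in \cite{roberts} is at
$5.8\,m^2$.

\lettersection{5.\ Estimating the neutron form factor}
In the additive model of \cite{weiss} the third quark is pointlike, orbital
motion is neglected, and the spin--flavor weights are those of $SU(6)$. The
contributions of the third quark cancel in the neutron, leaving
\begin{equation}
G_E^n=\tfrac16(G_S-G_C),\qquad \av{r^2}_n=\tfrac16(r_S^2-r_C^2).
\end{equation}
Here $r_S^2$, $r_C^2$ and $r_1^2$ denote $-6\,d/dQ^2$ of $G_S$, $G_C$ and $F_1$
at $Q^2=0$. The axial radius quoted in \cite{weiss} is $r_1$. By (\ref{sachs})
and (\ref{moments}) the charge radius is larger:
\begin{equation}
r_C^2=r_1^2-\frac{\cQ}{m_A^2}>r_1^2+\frac{2}{3m_A^2}. \label{rC}
\end{equation}

We first compare diquarks of equal mass. For every regulator,
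\begin{equation}
G_C(Q^2)<F_1(Q^2)<G_S(Q^2)\quad\mbox{for all }Q^2>0,\qquad r_1^2>r_S^2 .
\label{order}
\end{equation}
In this case $G_E^n$ is positive at all spacelike momenta. The proof uses
Chebyshev's integral inequality \cite{hlp} in the following form. If the ratio of
one normalized weight to another is increasing, then a decreasing function has
the smaller mean under the first weight.

The inequality $G_C<F_1$ follows from $G_Q<0$. By (\ref{F13}), $F_1<G_S$ is
equivalent to $N/N(0)<U/U(0)$, where $U=\av{uL}$. Both ratios are means of
$f(x^2sQ^2)$ over $s$ and $x$. At fixed $s$ the weight in $x$ is $u\,e^{uz}$ for
$U$. For $N$ it is $zx^2e^{uz}$ plus a unit mass at $x=1$, by (\ref{Npos}).

The ratio $zx/(1-x)$ of these weights is strictly increasing. The means at fixed
$s$ therefore satisfy $\Phi_N(s)<\Phi_U(s)$. Moreover, $\Phi_U$ decreases with
$s$. Indeed, it is the mean of $f(v^2Q^2)$, $v=x\sqrt s$, with weight
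$v(\sqrt s-v)_+\exp(m^2v\sqrt s-m^2v^2)$, and the ratio of this weight at a
larger $s$ to that at a smaller $s$ increases with $v$.

Finally, the weights in $s$ of $N(0)$ and $U(0)$ have the ratio
\[
\sum_n(n+1)B_n\frac{z^n}{n!}\Big/\sum_nB_{n+1}\frac{z^n}{n!}.
\]
This is the mean of $4n+6$ with weights $B_{n+1}z^n/n!$, so it increases with
$z$. Writing $E_N$ and $E_U$ for the means over $s$, we conclude that
$E_N\Phi_N<E_N\Phi_U\le E_U\Phi_U$, as required. The same argument with $-x^2s$
in place of $f$ gives $r_1^2>r_S^2$.

For unequal masses we take Schwinger's cutoff. For all $0\le m_S\le m_A<2M$ with
$m_A>0$ we show that
\begin{equation}
\av{r^2}_n<0\quad\mbox{if }\Lambda\ge M,\qquad\qquad
\av{r^2}_n<-\frac1{9m_A^2}\quad\mbox{if }\Lambda^2\ge2M^2 . \label{neutron}
\end{equation}
The parameters of \cite{weiss} have $\Lambda^2\simeq2.5M^2$. The result does not
follow directly from (\ref{order}), because $r_S^2$ need not increase with the
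mass. Together with (\ref{rC}) and (\ref{order}), however, it follows from
\begin{gather}
r_S^2(m_S)\le\max\{r_S^2(0),\,r_S^2(m_A)\}\quad(\Lambda\ge M), \label{step1}\\
r_C^2(m_A)>r_S^2(0)\quad(\Lambda\ge M),\qquad
r_1^2(m_A)>r_S^2(0)\quad(\Lambda^2\ge2M^2). \label{step2}
\end{gather}

To prove these we expand the radii. From (\ref{N}) and (\ref{F13}), with $K$
taken at $M^2-um^2$ and $K'=dK/dY$,
\[
Z_Sr_S^2=\int_0^1x^2(3K-um^2K')\,dx,\qquad
Z_Ar_1^2=Z_Sr_S^2-2\int_0^1ux^2K\,dx .
\]
Put $\sigma_n=\nu_{n+1}/\nu_n$. Then $M^2r_S^2$ is the average of $a_n\sigma_n$
over the terms of $Z_S$ in (\ref{Z}). With (\ref{tbar}) and (\ref{rC}),
\begin{equation}
M^2r_1^2=\overline{b_n\sigma_n},\qquad
M^2r_C^2=\overline{c_n\sigma_n}+\frac{2\nu_0}{3\lambda Z_A}. \label{radii}
\end{equation}
The coefficients are
\begin{gather*}
a_n=\frac{(n+2)(n+3)}{2(n+1)(2n+3)},\qquad
b_n=\frac{(n+3)(2n^2+8n+9)}{4(n+1)^2(2n+5)},\\
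c_n=\frac{(n+3)(3n^2+14n+17)}{6(n+1)^2(2n+5)} .
\end{gather*}
In particular $M^2r_S^2(0)=\sigma_0$. Cross-multiplication shows that
$a_n<b_n<c_n$ and $(n+1)a_{n+1}>(n+\frac12)a_n$.

With $\kappa=M^2/\Lambda^2$ we have $\nu_n=\Gamma(n,\kappa)$, and every
$\sigma_n$ increases with $\kappa$. The difference $\sigma_n-\kappa$ is the mean
of $v>0$ with weight $(\kappa+v)^{n-1}e^{-v}$. By Chebyshev's inequality it
increases with $\kappa$ for $n=0$ and does not increase for $n\ge1$. The
tabulated values $\Gamma(0,\frac12)=0.55977$ and $\Gamma(0,1)=0.21938$ \cite{as}
give $1.08<\sigma_0<1.09$ at $\kappa=\frac12$ and $\sigma_0<1.68$ at $\kappa=1$.
The recurrence for $\Gamma$ gives $\sigma_1=1+\kappa$ and
$\sigma_{n+1}-n-1=\kappa(\sigma_n-n)/\sigma_n$. Thus $n<\sigma_n\le n+\frac12$
for $n\ge2$ and $\kappa\le1$.

It follows that $d_n=a_n\sigma_n$ increases for $n\ge2$. Also
$d_1=\frac35(1+\kappa)$ is less than $\max(d_0,d_2)$. For $\kappa\le\frac12$ it
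is below $d_2=\frac{10}{21}[1+\kappa+(1+\kappa)^{-1}]$, and for
$\kappa\ge\frac12$ it is below $\kappa+0.58<d_0$. So for any $C\ge d_0$, once
$d_n-C$ is positive it stays positive. The power series $Z_S(M^2r_S^2-C)$ is then
either nowhere positive, or non-decreasing after division by a suitable power of
$\lambda$. If it is non-positive at $m_A$, it is so at all smaller masses. Taking
$C=M^2\max\{r_S^2(0),r_S^2(m_A)\}$ proves (\ref{step1}).

For (\ref{step2}) we use (\ref{radii}) with $\omega_0=\frac23$ and
$c_0=\frac{17}{10}$:
\begin{equation}
\frac{Z_A}{\nu_1}(M^2r_C^2-\sigma_0)=\frac2{3\lambda\sigma_0}+\frac7{15}
-\sum_{n\ge1}\omega_n\lambda^n\frac{\nu_n}{\nu_1}(\sigma_0-c_n\sigma_n).
\label{last}
\end{equation}
For $n\ge4$ the bracket in the sum is negative, since $4c_4>1.73$ and
$na_n\ge5a_5>1.79$ for $n\ge5$. For $n=1,2,3$ we have $c_n<1$, so the bracket
increases with $\kappa$, and $\nu_n/\nu_1$ does not decrease. These terms are
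therefore bounded by setting $\kappa=1$, $\lambda=4$ and $\sigma_0=1.68$. The
values needed are
\[
\omega_n=\tfrac4{15},\tfrac3{70},\tfrac4{945};\qquad
c_n=\tfrac{17}{21},\tfrac{95}{162},\tfrac{43}{88};\qquad
\nu_n/\nu_1=1,2,5;\qquad \sigma_n=2,\tfrac52,\tfrac{16}5 .
\]
The right side of (\ref{last}) thus exceeds $0.099+0.466-0.066-0.294-0.158>0$.

For $r_1^2$ the first term in (\ref{last}) is absent, the second becomes
$\frac7{30}$, and $b_n$ replaces $c_n$. For $\kappa\le\frac12$ the brackets with
$n\ge3$ are negative, since $3a_3=\frac54$. Those with $n=1,2$ are largest at
$\kappa=\frac12$, where $b_1\sigma_1=\frac{57}{56}$ and
$b_2\sigma_2=\frac{715}{648}>1.09$. The total exceeds
$\frac7{30}-\frac{16}{15}(1.09-\frac{57}{56})>0$. This proves (\ref{step2}), and
hence (\ref{neutron}).

For independent masses some restriction on $\Lambda$ is necessary. Take $m_S=0$,
so that $r_S^2=\sigma_0/M^2>\Lambda^{-2}$, and let $\Lambda\to0$ at fixed $M$ and
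$m_A$. Then $Z_AF_1$ and its slope at $Q^2=0$ are dominated by $T[1]$, whose
weight concentrates at $s=\Lambda^{-2}$, $x=\frac12$. Hence
$\Lambda^2r_C^2\to\frac14$, and $\av{r^2}_n$ becomes positive.

\lettersection{6.\ Conclusion}
Several features of the diquark form factors, so far seen only for particular
parameters, hold for every non-negative proper-time regulator. The magnetic
moment of the axial diquark is confined to an interval of five percent. Its
quadrupole moment then follows from the coupling dependence of its mass to within
$\pm1/60$. Its charge form factor has a single zero and lies below that of a
scalar diquark of the same mass. The results for the axial diquark apply equally
to the $\rho$ meson, whose normalized quark loop is the same.

Ladder dressing of the quark--photon vertex \cite{roberts} multiplies all form
factors by a common positive function equal to $1$ at $Q^2=0$. It leaves
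(\ref{sumrule}), (\ref{moments}), (\ref{zero}), (\ref{order}) and (\ref{neutron})
unchanged. Our proofs do not cover a pion cloud \cite{cloet,carrillo}, unequal
quark masses, or a $\gamma_5\sla{p}$ term in the scalar diquark vertex. The
statements about the neutron concern the additive model. Whether the sign of
$\av{r^2}_n$ can also be proved with Faddeev wave functions remains open.

\end{document}
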